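\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Plane curves which violate the local-global principle]{Norm forms on conics and the density of plane curves which violate the local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
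Let $K$ be a global field and $n\geq 3$. We prove that the non-singular plane curves of degree $n$ over $K$ which violate the local-global principle form a non-thin set, and that they approximate any given soluble curves at finitely many places. The number of all plane curves of degree $n$ and height at most $A$ has order $A^{N}$, where $N=(n+1)(n+2)/2$. For $n\geq4$ we show that $\gg A^{N-n}$ of them are such counterexamples. For every $n\geq 3$ we also obtain a non-thin set of counterexamples on which every closed point has degree divisible by $n$, and an algebraic family of such counterexamples which dominates the space of all plane curves of degree $n$.
\end{abstract}

\maketitle

\section{Introduction}

A curve over a global field $K$ \emph{violates the local-global principle} if it has a point over every completion $K_v$ but none over $K$. No conic does so. Selmer's cubic $3X^3+4Y^3+5Z^3=0$ is the classical example over $\Q$. Non-singular plane examples of higher degree were found by Fujiwara, Bremner--Lewis--Morton, Schinzel, Cohen, Nguyen and Hirakawa--Shimizu \cite{HS}; the history is told in \cite[\S1]{Hir}. Hirakawa settled the degrees that remained.

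\begin{theorem}[{\cite[Theorems 1.7 and 1.8]{Hir}}]\label{thm:Hir}
Let $n=5$ or $n\geq7$. Infinitely many geometrically non-isomorphic non-singular plane curves over $\Q$ of the shape $F(X,Y)=cZ^n$ violate the local-global principle.
\end{theorem}

These curves are very special. Put
\[
N=\frac{(n+1)(n+2)}{2},
\]
and let $\cP\cong\PP^{N-1}$ be the space of plane curves of degree $n$. Such curves have $N-9$ moduli, whereas the curves $F(X,Y)=cZ^n$ have only $n-3$. Counterexamples are nevertheless expected to be everywhere in $\cP$. Poonen and Voloch \cite{PV} proved that a positive proportion of plane curves of degree $n\geq3$ over $\Q$ are everywhere locally soluble, and they conjectured that for $n\geq4$ those with a rational point have density zero. For cubics, the following is known.

\begin{theorem}[{\cite[Theorem 1]{Bha}}]\label{thm:Bha}
A positive proportion of integral ternary cubic forms, ordered by the size of their coefficients, violate the local-global principle.
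\end{theorem}

Over other fields, Poonen \cite{Poo10} constructed a counterexample over every global field, and Huang and Liang \cite{HL} constructed one-parameter families of hyperelliptic counterexamples of genus $\equiv1\bmod 4$ over every number field. Bruin and Creutz \cite{BC} gave a practical method for treating individual plane quartics. Counterexamples are known to be Zariski dense in moduli for cubic surfaces \cite{EJ} and for del Pezzo surfaces of degree four \cite{JS}. We know of no such result for plane curves of any degree $n\geq4$.

To state our results, let $H$ be the height on $\cP(K)$ given by $\prod_v\max_i|a_i|_v$, where the $a_i$ are the coefficients and the $|\cdot|_v$ are the normalized absolute values. The number of $C\in\cP(K)$ with $H(C)\leq A$ has order of magnitude $A^N$. A subset of $\cP(K)$ is \emph{thin} if it is covered by a proper closed subset and finitely many sets $\pi_i(Y_i(K))$, where $Y_i$ is an integral $K$-variety and $\pi_i\colon Y_i\to\cP$ is dominant, generically finite and separable of degree at least $2$.

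\begin{theorem}[First main theorem]\label{main1}
Let $K$ be a global field, $n\geq4$, and $T\subset\cP(K)$ a thin set. Let $S$ be a finite set of places. For each $v\in S$, let $U_v\subset\cP(K_v)$ be an open set containing a non-singular curve with a $K_v$-point. Then, as $A\to\infty$, there are
\[
\gg A^{N-n}
\]
non-singular curves $C\in\cP(K)\setminus T$ with $H(C)\leq A$ which lie in $U_v$ for every $v\in S$ and violate the local-global principle.
\end{theorem}

Here $S$ may be empty, and the implied constant may depend on all the data except $A$. The exponent $N-n$ is more than $(1-2/n)N$.

The second theorem concerns points of higher degree. The \emph{index} of a curve is the greatest common divisor of the degrees of its closed points. For a plane curve of degree $n$ it divides $n$, so an everywhere locally soluble curve of index $n$ fails the local-global principle as badly as possible. We call a line over $K_v$ a \emph{split line} of $C\in\cP(K_v)$ if it meets $C$ in $n$ distinct $K_v$-points.

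\begin{theorem}[Second main theorem]\label{main2}
Let $K$ be a global field, $n\geq3$, and $T\subset\cP(K)$ a thin set. Let $S$ be a finite set of places. For each $v\in S$, let $U_v\subset\cP(K_v)$ be an open set containing a non-singular curve with a split line. Then, as $A\to\infty$, there are
\[
\gg A^{N-2n+2}
\]
non-singular curves $C\in\cP(K)\setminus T$ with $H(C)\leq A$ which lie in $U_v$ for every $v\in S$, have points over every completion of $K$, and have index $n$.
\end{theorem}

\begin{corollary}\label{cor}
Let $K$ be a global field and $n\geq3$. Let $\mathcal{V}\subset\cP(K)$ be the set of non-singular curves which violate the local-global principle.
\begin{enumerate}
\item The curves of index $n$ in $\mathcal V$ form a non-thin set. In particular, $\mathcal V$ is Zariski dense in $\cP$.
\item The closure of $\mathcal V$ in $\prod_v\cP(K_v)$ is the set of all $(C_v)_v$ such that $C_v(K_v)\neq\emptyset$ for every $v$.
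\item If $K$ is a number field, then the curves in Theorems \ref{main1} and \ref{main2} may be required to have a Jacobian with geometric endomorphism ring $\Z$.
\end{enumerate}
\end{corollary}

For $n\geq4$, the curves in (3) admit no map of degree greater than $1$ to a curve of positive genus. So their lack of rational points is not inherited from a curve of smaller genus. In Theorem \ref{variant} we also extend the one-parameter families of cubics of Colliot-Th\'el\`ene and Poonen \cite{CTP,Poo01} to families of any degree which dominate $\cP$.

We do not reach the expected exponent $N$. Whether a positive proportion of plane curves of degree $n\geq4$ over $\Q$ violate the local-global principle is left open, and for $(K,n)=(\Q,3)$ our count is weaker than Theorem \ref{thm:Bha}. For $n\geq 4$, we also do not know how to remove the condition on split lines from Theorem \ref{main2}.

Our curves are those whose equation restricts, on a fixed conic, to a norm from a cyclic extension $L/K$. The obstruction is of Brauer--Manin type. For a pair of lines and $n=3$, such equations go back to Swinnerton-Dyer's cubic surface \cite{SD}, which is generalized in \cite{EJ} and, to higher degrees in more variables, in \cite{Hir2}. Three facts make the construction work for general plane curves. The local invariants vanish unless the parameters reduce into a subset of codimension two. At any one finite place they can be made constant, with any value that the local degree of $L$ allows. Finally, a change of coordinates brings the prescribed local curves into the family. No result on prime values of polynomials is needed.

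The article is organized as follows. In \S2 we give the construction and its local analysis. In \S3 we reduce the main theorems to a sieve estimate, which is proved in \S4. In \S5 we construct the algebraic family.

\section{Construction from norm forms and conics}

For a non-archimedean place $v$, we write $\cO_v$ for the ring of integers of $K_v$, and $\F_v$ for the residue field, of order $q_v$. ``Almost all'' means all but finitely many.

Fix a cyclic extension $L/K$ of degree $r$ in which all archimedean places split completely, and a faithful character $\chi\colon\Gal(L/K)\to\Q/\Z$. We write $\Nm$ and $\Tr$ for the norm and trace of $L/K$ and of its base changes. For a finite extension $E/K_v$ and $a\in E^\times$, let $\sy{a}_E\in\frac1r\Z/\Z$ be the invariant of the cyclic algebra $(\chi,a)$ over $E$. We use the following facts.
\begin{enumerate}
\item[(S1)] The map $\sy{\cdot}_E$ is a homomorphism whose kernel is the group of norms from $L\otimes_KE$. It is zero if $L$ embeds in $E$ over $K$, and it is zero on units if $v$ is unramified in $L$. The order of the image of $\sy{\cdot}_{K_v}$ is the local degree of $L$ at $v$.
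\item[(S2)] If $a\in K_v^\times$, then $\sy{a}_E=[E:K_v]\sy{a}_{K_v}$.
\item[(S3)] If $M/K$ is finite and $a\in M^\times$, then $\sum_u\sy{a}_{M_u}=0$, where $u$ runs over the places of $M$.
\item[(S4)] For non-archimedean $v$ there is $\delta_v>0$, independent of $E$, such that $\sy{a}_E=0$ whenever $|a-1|<\delta_v$. Here $|\cdot|$ extends the absolute value of $K_v$.
\end{enumerate}
The first three are standard class field theory. For (S4), take $\beta\in L$ of trace $1$ and solve $\Nm(1+t\beta)=1+t+\cdots=a$ for $t\in E$ by Hensel's lemma.

We treat two cases together. In each, $B$ is the conic $Q=0$, and the parameter is a pair $w=(h,g)$, where $h$ is a form over $L$ and $g$ is a ternary form of degree $n-2$ over $K$.

\smallskip
\noindent\textbf{Case I.} Here $n\geq4$, $r=2$, $Q=XZ-Y^2$, and $h$ is a binary form of degree $n$ in $s,t$. We parametrize $B$ by $[s^2:st:t^2]$ and put $\rho(f)=f(s^2,st,t^2)$. The kernel of $\rho$ consists of the multiples of $Q$. Moreover, $\rho$ maps the monomials $X^iY^jZ^k$ of degree $n$ with $j\leq1$ bijectively to the monomials of degree $2n$. Let $F\mapsto F^\sharp$ be the linear map inverse to this bijection. We set
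\[
f_w=\Nm(h)^\sharp+Qg,\qquad \varphi=Q.
\]

\noindent\textbf{Case II.} Here $n\geq3$, $r=n$, $Q=XY$, and $h$ is a linear form in $X,Y,Z$. We set
\[
f_w=\Nm(h)+Qg,\qquad \varphi=X/Y.
\]

Let $C_w$ be the curve $f_w=0$. For $P\in\PP^2(E)\setminus B$, the symbol $\sy{\varphi(P)}_E$ does not depend on the homogeneous coordinates of $P$; in Case I this is because $r=2$.

A basis of $L/K$ identifies the pairs $w$ with the $K$-points of an affine space $W=\A^m_K$. At a geometric point of $W$, the form $h$ is an $r$-tuple of arbitrary forms $h_1,\dots,h_r$, its \emph{components}, and $\Nm(h)=h_1\cdots h_r$. The same holds modulo almost all $v$.

We call $w$, or $h$, \emph{transversal} if $C_w$ meets $B$ in exactly $2n$ distinct geometric points. This is a non-empty Zariski open condition on $h$. For any field $E\supset K$, we have:
\begin{equation}\label{onB}
\begin{gathered}
\text{if $w\in W(E)$ is transversal and $C_w\cap B$ has an $E$-point,}\\
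\text{then $L$ embeds in $E$.}
\end{gathered}
\end{equation}
Indeed, exactly one component of $h$ vanishes at that point. The corresponding embedding of $L$ in a separable closure of $E$ is therefore Galois invariant.

For a place $v$ and $\iota\in\frac1r\Z/\Z$, consider the following conditions on $w\in W(K_v)$.
\begin{enumerate}
\item[(a)] $C_w$ has a non-singular $K_v$-point.
\item[(b)] $\sy{\varphi(P)}_E=[E:K_v]\,\iota$ for all $P\in C_w(E)\setminus B$. Here $E=K_v$ in Case I, and $E$ runs over all finite extensions of $K_v$ in Case II.
\end{enumerate}
Let $\Omega_v(\iota)$ be the interior of the set of $w$ satisfying both. Condition (a) is open. If $v$ splits completely in $L$, then (b) always holds with $\iota=0$.

\begin{proposition}\label{recipe}
Let $w\in W(K)$ be transversal. Suppose that $w\in\Omega_{v_1}(1/r)$ for one place $v_1$, and $w\in\Omega_v(0)$ for all $v\neq v_1$. Then $C_w$ violates the local-global principle. In Case II, it has index $n$.
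\end{proposition}

\begin{proof}
Local solubility is condition (a). Let $P$ be a closed point of $C_w$ with residue field $M$, and assume in Case I that $M=K$. It suffices to show that $r$ divides $[M:K]$. If $P\in B$, this follows from \eqref{onB}. Otherwise (S3) and (b) give
\[
0=\sum_u\sy{\varphi(P)}_{M_u}=\sum_{u\mid v_1}\frac{[M_u:K_{v_1}]}{r}=\frac{[M:K]}{r}\quad\text{in }\Q/\Z.\qedhere
\]
\end{proof}

In the rest of this section we study the sets $\Omega_v(\iota)$. Let $\Sigma\subset W$ be the subset whose geometric points satisfy at least one of the following:
\begin{itemize}
\item some component of $h$ is zero;
\item $f_w$ is zero or reducible;
\item $C_w$ is singular at some point of $B$.
\end{itemize}
These conditions define a closed subset of affine space over a suitable ring of $S$-integers, and we fix equations for it. Thus, for almost all $v$, the same conditions describe $\Sigma$ modulo $v$. For these $v$, put
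\[
G_v=\{w\in\cO_v^m : (w\bmod v)\notin\Sigma(\F_v)\}.
\]

\begin{lemma}[the exceptional locus]\label{codim}
The codimension of $\Sigma$ in $W$ is at least $2$.
\end{lemma}

\begin{proof}
We work over $\overline K$. Outside a set of codimension at least $2$, no component of $h$ vanishes identically on an irreducible component of $B$, and in Case II at most one component of $h$ vanishes at the node $[0:0:1]$. Fix such an $h$, and let $g$ vary in its space of dimension $\binom n2$.

Suppose that $f_w=f'f''$ with degrees $a,b\geq1$. Up to rescaling the factors, there are only finitely many possibilities for $(f',f'')$ modulo $Q$. In Case I, this is because $\rho(f')\rho(f'')=\Nm(h)\neq0$. In Case II, $f_w$ vanishes to order at most $1$ at the node, so we may assume $f'(0,0,1)=1$. On each line of $B$, the form $f'$ is then a normalized divisor of a fixed non-zero binary form, and $f''$ is the quotient. A form of degree $a$ with given class modulo $Q$ depends on $\binom a2$ parameters. Hence the $g$ for which $f_w$ is reducible form a set of dimension at most
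\[
\binom a2+\binom b2=\binom n2-ab\leq\binom n2-2.
\]

The finite set $C_w\cap B$ does not depend on $g$, and $C_w$ is not singular at the node. At any other point $P$ of this set we have $dQ(P)\neq0$, so $C_w$ is singular at $P$ for at most one value of $g(P)$. Hence the $g$ for which $C_w$ has a singular point on $B$ form a set of codimension at least $1$. This set is empty if $h$ is transversal, since all intersection multiplicities are then $1$. The non-transversal $h$ form a proper closed subset, so the lemma follows.
\end{proof}

\begin{lemma}[almost all places]\label{good}
For almost all $v$, we have $G_v\subset\Omega_v(0)$.
\end{lemma}

\begin{proof}
We may assume that $v$ is unramified in $L$, that our basis of $L/K$ is an integral basis at $v$, and that $q_v$ is large. Since $G_v$ is open, it suffices to verify (a) and (b) for $w\in G_v$. The reduction of $C_w$ is geometrically integral, so (a) follows from the Weil bound and Hensel's lemma.

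Let $P\in C_w(E)\setminus B$. Choose integral coordinates for $P$, one of which is $1$, and let $\bar P$ be the reduction. If $\bar P\notin B$, then $\varphi(P)$ is a unit and its symbol is $0$. Suppose that $\bar P\in B$. On the affine chart in question we can write
\[
f_w=\Nm(\tilde h)+Q\tilde g
\]
with $v$-integral polynomials $\tilde h,\tilde g$. In Case II this is the definition. In Case I, one of $X(P),Z(P)$ is a unit, and by symmetry we may use the chart $Z=1$. Then $Q=X-Y^2$, and we take $\tilde h=h(Y,1)$.

At least one component of $\tilde h$ vanishes at $\bar P$. If exactly one does, then the corresponding homomorphism from the integers of $L\otimes K_v$ to $\overline{\F}_v$ takes values in the residue field of $E$, by Galois invariance. By Hensel's lemma $L$ embeds in $E$, and the symbol is $0$.

If at least two components vanish, then $df_w=\tilde g\,dQ$ at $\bar P$. The reduction of $C_w$ is non-singular at $\bar P$, so $\tilde g(P)$ is a unit and $\bar P$ is a non-singular point of $B$. From $Q(P)=-\Nm(\tilde h(P))/\tilde g(P)$ we obtain $\sy{Q(P)}_E=0$. This settles Case I. In Case II, one of $X(P),Y(P)$ is a unit, so both have symbol $0$.
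\end{proof}

\begin{lemma}[prescribed invariant]\label{bad}
Let $v$ be non-archimedean, $c\in K_v^\times$, and $\iota=\sy{c}_{K_v}$. Then $\Omega_v(\iota)\neq\emptyset$.
\end{lemma}

\begin{proof}
It suffices to find $w_0\in W(K_v)$ such that (b) holds in a neighbourhood of $w_0$ and $f_0=f_{w_0}$ vanishes at some $P_0\in\PP^2(K_v)\setminus B$. Indeed, let $g_1$ be a form of degree $n-2$ vanishing to order exactly $1$ at $P_0$. After adding a suitable small multiple of $g_1$ to $g$, the point $P_0$ is a non-singular point of the curve. If $v$ splits completely, we can take $w_0=0$. Assume that it does not.

\emph{Case I.} Now $L_v=L\otimes K_v$ is a field. Choose $\theta\in L_v\setminus K_v$ with $\Tr\theta\neq0$, and put
\[
P_0=[c:0:1],\qquad b=\Nm(c-\theta)/c,\qquad f_2=\Nm(X-\theta Z)-bQ.
\]
Then $f_2(P_0)=0$ and $\rho(f_2)=\Nm(s^2-\theta t^2)$. A common zero of $f_2$ and $Q$ over $K_v$ has $X=Z=0$, and hence $Y=0$. So all zeros of $f_2$ in $\PP^2(K_v)$ lie in the open set
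\[
R=\{P\in\PP^2(K_v)\setminus B : \sy{Q(P)}_{K_v}=\iota\},
\]
because $-\sy{b}_{K_v}=\iota$. Next, let $K'=K_v(\omega)$ be the unramified cubic extension of $K_v$, and put
\[
f_3=N_{K'/K_v}\bigl(X-\Tr(\theta)\,\omega Y+\Nm(\theta)\,\omega^2Z\bigr).
\]
This form has no zero in $\PP^2(K_v)$, since $1,\omega,\omega^2$ are linearly independent. Also $\rho(f_3)=\Nm\bigl(\prod_j(s-\theta\omega_jt)\bigr)$, where the $\omega_j$ are the conjugates of $\omega$.

Let $f_0=f_2^{n/2}$ if $n$ is even, and $f_0=f_2^{(n-3)/2}f_3$ if $n$ is odd. Then $\rho(f_0)$ is a norm, so $f_0=f_{w_0}$ for some $w_0$. Since $n\geq4$, we have $f_0(P_0)=0$. The form $f_0$ has no zero on the compact set $\PP^2(K_v)\setminus R$. The same is true of all nearby forms, which proves (b) near $w_0$.

\emph{Case II.} Choose a transversal $h$ over $K_v$, and $z_0\in K_v$ with $\Nm h(c,1,z_0)\neq0$. Put
\[
P_0=[c:1:z_0],\qquad b=\frac{\Nm h(c,1,z_0)}{c^{n-1}},\qquad f_0=\Nm(h)-bX^{n-1}Y.
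\]
Then $f_0=f_{w_0}$ with $w_0=(h,-bX^{n-2})$. We have $f_0(P_0)=0$ and $\sy{b}_{K_v}=\iota$.

Let $f$ be a form whose coefficients are within $\epsilon$ of those of $f_0$. Let $P=[x:y:z]\notin B$ be a zero of $f$ over a finite extension $E$, scaled so that $\max(|x|,|y|,|z|)=1$. Then $|f_0(P)|\leq\epsilon$. The binary forms $f_0(0,Y,Z)$ and $f_0(X,0,Z)$ are separable. By Hensel's lemma, there is therefore $\delta>0$, independent of $E$, with the following property: if $\epsilon<\delta$ and $\min(|x|,|y|)<\delta$, then one of these two forms has a zero in $\PP^1(E)$. In that case $L$ embeds in $E$ by \eqref{onB}, and
\[
\sy{x/y}_E=0=\sy{c}_E=[E:K_v]\,\iota.
\]
If instead $|x|,|y|\geq\delta$, then
\[
\left|\frac{\Nm h(P)}{bx^{n-1}y}-1\right|\leq\frac{\epsilon}{|b|\delta^n}.
\]
For $\epsilon<|b|\delta^n\delta_v$, (S4) gives $\sy{bx^{n-1}y}_E=0$. Hence $\sy{x/y}_E=\sy{bx^n}_E=[E:K_v]\,\iota$. The bounds on $\epsilon$ do not depend on $E$, so (b) holds near $w_0$.
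\end{proof}

\section{Reduction to a sieve estimate}

To satisfy all the conditions of Proposition \ref{recipe} at once, we use a form of Ekedahl's sieve. A \emph{polydisc} in $K_v^m$ is a product of sets $\{x:|x-a|_v\leq|b|_v\}$ with $a\in K_v$ and $b\in K_v^\times$.

\begin{theorem}\label{sieve}
Let $\Sigma\subset\A^m_K$ be a closed subset of codimension at least $2$, given by fixed equations, and define $G_v$ as in \S2. Let $e_1,\dots,e_m$ be positive integers, and write $\lambda\cdot w=(\lambda^{e_i}w_i)_i$. There is a finite set of places $S_0$, containing the archimedean ones, with the following property.

Let $S_1\supset S_0$ be finite, let $v_0\in S_1$, and let $D_v\subset K_v^m$ be a polydisc for each $v\in S_1$. For $\lambda\in K_{v_0}$ with $|\lambda|_{v_0}$ large, the number of $w\in K^m$ such that
\begin{equation}\label{box}
w\in\lambda\cdot D_{v_0},\qquad w\in D_v\ \ (v\in S_1\setminus\{v_0\}),\qquad w\in G_v\ \ (v\notin S_1)
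\end{equation}
is $\gg|\lambda|_{v_0}^{e_1+\dots+e_m}$.
\end{theorem}

The proof is given in \S4. To deduce the main theorems we need two more lemmas.

\begin{lemma}[prescribed curves]\label{coordinates}
Let $S$ and $(U_v)_{v\in S}$ be as in Theorem \ref{main1} in Case I, and as in Theorem \ref{main2} in Case II. Suppose that every $v\in S$ splits completely in $L$. Then there is $\gamma\in\GL_3(K)$ such that the open set
\[
\Omega_v'=\{w\in W(K_v): f_w\neq0\ \text{and}\ \{f_w\circ\gamma^{-1}=0\}\in U_v\}
\]
is non-empty for every $v\in S$.
\end{lemma}

\begin{proof}
For $v\in S$, the components of $h$ are arbitrary forms over $K_v$.

\emph{Case I.} Choose a curve $F_v=0$ in $U_v$ with $F_v(0,1,0)=1$. For $\gamma=\operatorname{diag}(\epsilon,1,\epsilon)$, we have
\[
\rho(F_v\circ\gamma)=F_v(\epsilon s^2,st,\epsilon t^2)\longrightarrow s^nt^n\qquad(\epsilon\to0).
\]
The differential of $(h_1,h_2)\mapsto h_1h_2$ at $(s^n,t^n)$ is $(a,b)\mapsto at^n+bs^n$, which is surjective. Thus every binary form of degree $2n$ near $s^nt^n$ is a product of two forms of degree $n$ over $K_v$. It suffices to take $\epsilon\in K^\times$ small at all $v\in S$.

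\emph{Case II.} Choose a curve $F_v=0$ in $U_v$ with a split line. Its split lines form an open subset of the dual plane, so two of them meet outside the curve. By weak approximation, there is $\gamma\in\GL_3(K)$ such that, for every $v\in S$, the curve $F_v\circ\gamma=0$ has $X=0$ and $Y=0$ as split lines and avoids $[0:0:1]$. After scaling, $F_v\circ\gamma$ restricts to $\prod_i(Z+b_iY)$ and $\prod_i(Z+a_iX)$ on these lines. Hence
\[
F_v\circ\gamma\equiv\prod_{i=1}^n(a_iX+b_iY+Z)\pmod{XY}.\qedhere
\]
\end{proof}

The next lemma replaces a thin set by local conditions. This idea is due to Colliot-Th\'el\`ene and Ekedahl (see \cite[\S3.5]{SerT}), and the monodromy argument is the classical one (cf.\ \cite{Har}).

\begin{lemma}[thin sets]\label{thin}
Let $T\subset\cP(K)$ be thin and $S$ a finite set of places. There are a non-empty finite set of places $S'$, disjoint from $S$, and open sets $U_v\subset\cP(K_v)$ for $v\in S'$, such that each $U_v$ contains a non-singular curve with a split line, and no element of $T$ lies in all of them.
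\end{lemma}

\begin{proof}
We first work over $\overline K$. Call a line a simple tangent of a non-singular curve if the intersection multiplicities are $2,1,\dots,1$. If a binary form $F$ has roots with these multiplicities, then $F(X,Y)+ZG=0$ is non-singular for a general form $G$ of degree $n-1$. So the pairs consisting of a non-singular curve and a simple tangent form a variety of dimension $N$. Each curve has only a one-dimensional family of tangents. Hence all curves in some dense open subset of $\cP$ have a simple tangent.

Let $C$ be such a curve. The variety $J=\{(P,\ell):P\in C\cap\ell\}$ is a $\PP^1$-bundle over $C$. It is finite of degree $n$ over the dual plane, and \'etale over the non-tangent lines. Its monodromy group is doubly transitive, because $C\times C$ is irreducible. Over the completed local ring of the dual plane at a simple tangent, $J$ splits into local pieces of degrees $2,1,\dots,1$. These are irreducible, as $J$ is non-singular. So the group contains a transposition, and it is the full symmetric group. The variety of non-tangent lines with an ordering of their $n$ points on $C$ is therefore smooth and irreducible. If $C$ is defined over $K$, the Lang--Weil bound and Hensel's lemma now show that $C$ has a split line over $K_v$ for almost all $v$.

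Let $T$ be covered by a proper closed subset $T_0$ and the sets $\pi_i(Y_i(K))$. Global fields are Hilbertian \cite[Ch.~13]{FJ}. So we can choose $C\in\cP(K)\setminus T_0$ as above such that each $\pi_i$ is finite \'etale over a neighbourhood of $C$ and $\pi_i^{-1}(C)$ is the spectrum of a field. A transitive permutation group of degree at least $2$ has an element without fixed points. By Chebotarev's theorem, $\pi_i^{-1}(C)$ therefore has no $K_v$-point for infinitely many $v$. For such $v$, a neighbourhood $U_v$ of $C$ is disjoint from $\pi_i(Y_i(K_v))$, since $\pi_i$ is finite near $C$. Choose one such place for each $i$, and one more place with a neighbourhood $U_v$ of $C$ disjoint from $T_0$. We can take these places distinct, outside $S$, and such that $C$ has a split line at each.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} under Theorem \ref{sieve}]
We use Case I for Theorem \ref{main1} and Case II for Theorem \ref{main2}. By Lemma \ref{thin}, after enlarging $S$ we may ignore $T$ and assume $S\neq\emptyset$. We add the missing archimedean places to $S$, with $U_v=\cP(K_v)$. We then shrink each $U_v$, keeping its hypothesis, so that all its members are non-singular and have a $K_v$-point.

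Fix $v_0\in S$ and $v_1\notin S$. By the Grunwald--Wang theorem for prescribed local degrees \cite[Ch.~X]{AT}, there is a cyclic extension $L/K$ of degree $r$ with local degree $1$ at every $v\in S$ and local degree $r$ at $v_1$. Take $\gamma$ as in Lemma \ref{coordinates}, and put
\[
\Omega_v=\begin{cases}\Omega_v'&\text{if }v\in S,\\ \Omega_{v_1}(1/r)&\text{if }v=v_1,\\ \Omega_v(0)&\text{otherwise.}\end{cases}
\]
These open sets are non-empty by Lemmas \ref{bad} and \ref{coordinates}, and $\Omega_v\subset\Omega_v(0)$ for $v\in S$. Give the coordinates of $h$ weight $1$ and those of $g$ weight $r$. Then $f_{\lambda\cdot w}=\lambda^rf_w$, so $\Omega_{v_0}$ is stable under this action.

By Lemma \ref{codim}, Theorem \ref{sieve} applies to $\Sigma$. Choose $S_1$ containing $S_0$, $S$, $v_1$ and the places excluded in Lemma \ref{good} and its proof. Let $W^\circ\subset W$ be any non-empty Zariski open set of transversal points, and choose polydiscs $D_v\subset\Omega_v\cap W^\circ(K_v)$ for $v\in S_1$. Write $|\lambda|=|\lambda|_{v_0}$. We obtain $\gg|\lambda|^e$ points $w$ satisfying \eqref{box}, where $e$ is the sum of the weights. Each lies in every $\Omega_v$, and it lies in $W^\circ$ because $w\in D_{v_1}$. The curve $f_w\circ\gamma^{-1}=0$ lies in $U_v$ for all $v\in S$, so it is non-singular. Its height is $\ll|\lambda|^r$. By Proposition \ref{recipe}, it violates the local-global principle, and it has index $n$ in Case II.

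We claim that each curve arises from $O(1)$ of these points $w$. The curve determines $h$ up to a factor in $L^\times$ and boundedly many choices. Indeed, in Case I the form $h$ divides $\rho(f_w)$. In Case II it divides $f_w$ on each line of $B$, and its coefficient of $Z$ is non-zero. For a place $u$ of $L$, let $\|h\|_u$ be the largest absolute value of a coefficient of $h$. If $u$ does not lie above $S_1$, then $\|h\|_u=1$ by the definition of $\Sigma$. The sets $D_v$ are compact and consist of transversal points. Hence $\|h\|_u\asymp1$ for $u$ above $S_1\setminus\{v_0\}$, and $\|\lambda^{-1}h\|_u\asymp1$ for $u$ above $v_0$. So if both $h$ and $\mu h$ occur, then $\mu\in L^\times$ has bounded height and lies in a finite set independent of $\lambda$. Finally, the curve and $h$ together determine $f_w$, and hence $g$. This proves the claim.

Taking $|\lambda|^r$ comparable to a small multiple of $A$, we obtain $\gg A^{e/r}$ curves of height at most $A$. Since $N=\binom n2+2n+1$, we have
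\[
\frac er=\begin{cases}n+1+\binom n2=N-n&\text{in Case I,}\\[2pt] 3+\binom n2=N-2n+2&\text{in Case II.}\end{cases}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from Theorem \ref{main2} with $S=\emptyset$.

For (2), the curves with a $K_v$-point form a closed subset of $\cP(K_v)$, by compactness of $\PP^2(K_v)$. The non-singular ones are dense in it, since a general curve through a given point is non-singular. For $n\geq4$ we apply Theorem \ref{main1}. A non-singular cubic with a $K_v$-point has infinitely many, and the line through two general ones is split. So for $n=3$ we can apply Theorem \ref{main2}.

For (3), the geometric $\ell$-adic monodromy group of the family of non-singular plane curves is open in the symplectic group \cite[Th\'eor\`eme 5.10]{Del}. Outside a thin set, the $\ell$-adic Galois image of a member equals that of the generic member \cite[\S10.6]{SerM}. Every geometric endomorphism of the Jacobian of such a member commutes with an open subgroup of the symplectic group, so it is an integer. We add this thin set to $T$.
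\end{proof}

\section{Proof of Theorem \ref{sieve}}

The method is that of Ekedahl \cite{Eke}; see also \cite{Poo03,BhaS}. We give the details because we need unequal weights over an arbitrary global field.

By an \emph{interval} we mean a set
\[
I=\{x\in K:|x-a_v|_v\leq|b_v|_v\ \text{for all }v\}
\]
given by an ad\`ele $a$ and an id\`ele $b$. Its size is $\|I\|=\prod_v|b_v|_v$. There is $c>0$, depending only on $K$, such that
\begin{equation}\label{interval}
\#I\leq c^{-1}(1+\|I\|),\qquad\text{and}\qquad \#I\geq c\|I\|\ \ \text{if }\|I\|\geq c^{-1}.
\end{equation}
For function fields, this follows from the Riemann--Roch theorem. For number fields, the compactness of the ad\`ele class group and of the group of id\`ele classes of norm one reduces it to counting lattice points in a dilated region.

There is a constant $c_1$ such that $\#\Sigma(\F_v)\leq c_1q_v^{m-2}$ for almost all $v$. Choose $S_0$ so that this holds outside $S_0$ and
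\[
c_1(2/c)^m\sum_{v\notin S_0}q_v^{-2}\leq c^m/2.
\]
If we replace $G_v$ by $\cO_v^m$ in \eqref{box}, we obtain a product of intervals $I_1\times\dots\times I_m$ with $\|I_i\|\asymp|\lambda|_{v_0}^{e_i}$. Put $V=\prod_i\|I_i\|$ and $y=\min_i\|I_i\|$. For large $|\lambda|_{v_0}$, this product has at least $c^mV$ elements. We must remove those which reduce into $\Sigma$ at some $v\notin S_1$.

First suppose that $q_v\leq y$. A residue class modulo $v$ in $I_i$ is an interval of size $\|I_i\|/q_v\geq1$. By \eqref{interval}, the place $v$ removes at most $c_1(2/c)^mVq_v^{-2}$ points. Together these places remove at most $c^mV/2$ points.

It remains to show that the places with $q_v>y$ remove $O(V/y)$ points. We prove by induction on $k\leq m$ the following statement. If $\Sigma'\subset\A^k_K$ is closed of codimension at least $2$, with fixed equations, then for large $y$ the number of $w\in I_1\times\dots\times I_k$ which reduce into $\Sigma'$ at some $v\notin S_1$ with $q_v>y$ is $O(V_k/y)$, where $V_k=\|I_1\|\cdots\|I_k\|$.

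If $k=1$, then $\Sigma'$ is empty, and so is its reduction when $q_v$ is large. Let $k\geq2$ and write $w=(w',w_k)$. Regard the equations of $\Sigma'$ as polynomials in $w_k$. Their coefficients define a closed subset $\Sigma''\subset\A^{k-1}$. It has codimension at least $2$, because $\Sigma''\times\A^1\subset\Sigma'$. Also, $\Sigma'$ does not dominate $\A^{k-1}$, so the ideal generated by its equations contains a non-zero polynomial $R(w')$.

There are $O(V_k/y)$ points with $R(w')=0$. By induction, there are $O(V_k/y)$ points for which $w'$ reduces into $\Sigma''$ at some $v$ with $q_v>y$. Fix any other $w'$. If $w$ reduces into $\Sigma'$ at $v$ with $q_v>y$, then $|R(w')|_v\leq q_v^{-1}<y^{-1}$. We have
\[
\prod_v\max(1,|R(w')|_v)\ll y^{O(1)},
\]
so by the product formula only $O(1)$ places $v$ are possible. For each of them, $w_k$ is a root modulo $v$ of a non-zero polynomial of bounded degree. By \eqref{interval}, this leaves $O(1+\|I_k\|/q_v)=O(\|I_k\|/y)$ values of $w_k$. Summing over $w'$ completes the induction, and the proof of Theorem \ref{sieve}.\qed

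\section{A variant of Theorem \ref{main2}}

Colliot-Th\'el\`ene and Poonen \cite{CTP,Poo01} constructed non-isotrivial one-parameter families of plane cubics over $\Q$ in which every rational value of the parameter gives a counterexample. Case II gives such a family in every degree, with the largest possible variation.

\begin{theorem}\label{variant}
Let $K$ be a global field and $n\geq3$. There are an integer $m$ and a ternary form $F_t$ of degree $n$, with coefficients in $K(t_1,\dots,t_m)$, such that:
\begin{enumerate}
\item for every $t\in K^m$, the form $F_t$ is defined, and $F_t=0$ is a non-singular curve of index $n$ with points over every completion of $K$;
\item the rational map $\A^m\dashrightarrow\cP$ given by $F_t$ is dominant.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in Case II, with $L$, $v_1$ and $W=\A^m$ as in the proof of Theorem \ref{main2}. We first avoid $\Sigma$ by means of shears, a device known from the study of complements of subsets of codimension two (cf.\ \cite{Win}). By Lemma \ref{codim}, for each $i$ there is a non-zero polynomial $R_i$ over $K$ which vanishes on $\Sigma$ and does not involve the $i$-th coordinate. In the proof of Theorem \ref{main2}, choose $W^\circ$ so that no $R_i$ has a zero on it. We obtain a transversal $w_0\in W(K)$ which satisfies the hypotheses of Proposition \ref{recipe}, with $C_{w_0}$ non-singular and all $R_i(w_0)\neq0$.

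Let $\sigma_i(u)$ be the automorphism of $W$ which adds $uR_i(w)$ to the $i$-th coordinate of $w$. It fixes $\Sigma$ pointwise, so it preserves $W\setminus\Sigma$. Hence
\[
\psi(u_1,\dots,u_m)=\sigma_m(u_m)\circ\dots\circ\sigma_1(u_1)(w_0)
\]
defines a morphism $\psi\colon\A^m\to W\setminus\Sigma$ with $\psi(0)=w_0$. Its Jacobian matrix at $0$ is diagonal with entries $R_i(w_0)$, so $\psi$ is dominant. By the Nullstellensatz and Lemma \ref{good}, we have $\psi(\cO_v^m)\subset G_v\subset\Omega_v(0)$ for almost all $v$.

As in \cite{CTP}, we now substitute a rational function with restricted local values. Let $p$ be the minimal polynomial of a primitive element of $L/K$. Call $v$ non-split if it does not split completely in $L$. For such $v$, the polynomial $p$ has no root in $K_v$, so $1/p$ is bounded on $K_v$. For almost all such $v$, it has no root modulo $v$, so $1/p$ maps $K_v$ into $\cO_v$. Choose a finite set $S_2\ni v_1$ of non-split places such that, at all other non-split places, $1/p$ maps $K_v$ into $\cO_v$ and $\psi(\cO_v^m)\subset\Omega_v(0)$. By strong approximation away from one completely split place, there is $\kappa\in K^\times$ which is integral at all non-split places and as small as we wish at the places of $S_2$. Put
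\[
w(t)=\psi\left(\frac{\kappa}{p(t_1)},\dots,\frac{\kappa}{p(t_m)}\right),\qquad F_t=f_{w(t)}.
\]

Let $t\in K^m$. At the places of $S_2$, the point $w(t)$ is close to $w_0$, uniformly in $t$. So it lies in $\Omega_{v_1}(1/r)$, and in $\Omega_v(0)$ for $v\in S_2\setminus\{v_1\}$. Closeness at $v_1$ also ensures that $w(t)$ is transversal and that $C_{w(t)}$ is non-singular. At the other non-split places, $w(t)\in\psi(\cO_v^m)\subset\Omega_v(0)$. At a completely split place, $X=0$ is a split line of $C_{w(t)}$, so again $w(t)\in\Omega_v(0)$. Proposition \ref{recipe} now gives (1).

The last congruence in the proof of Lemma \ref{coordinates}, read over $\overline K$, shows that every curve avoiding $[0:0:1]$ is of the form $C_w$. Since $\psi$ and $\kappa/p$ are dominant, (2) follows.
\end{proof}

\end{document}
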